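\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Def[1]{\emph{#1}}
\newcommand\qbinom[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title[Fixed differences and parts from an arbitrary set]{Partitions with fixed differences and parts from an arbitrary set}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Andrews, Beck, and Robbins proved that the partitions whose largest and smallest parts differ by $t>1$ have a rational generating function.
We determine all sets $A$ of positive integers for which this remains true when the parts are taken from $A$; nothing is assumed about $A$.
If infinitely many pairs in $A$ differ by $t$, the generating function is rational exactly when $A$ is, up to finitely many elements, an arithmetic progression whose difference is a proper divisor of $t$. Otherwise it has a natural boundary.
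We obtain equally complete answers for bounded differences and for specified distances.
All three come from a local criterion for rationality, whose proof uses the zero-free region of the Riemann zeta function.
\end{abstract}

\maketitle

Restricting the parts to a prescribed set is one of the oldest themes in the theory of partitions; see, e.g., \cite{andrews}.
Throughout, $A = \{ a_1 < a_2 < \cdots \}$ is an arbitrary set of positive integers.
The \Def{difference} of a nonempty partition is its largest part minus its smallest part. We study
\[
  p^A(n,t) := \# \text{partitions of $n$ with difference $t$ and all parts in $A$}
\]
through the generating functions
\[
  P^A_t(q) := \sum_{n \ge 1} p^A(n,t) \, q^n
  \qquad \text{and} \qquad
  B^A_t(q) := P^A_0(q) + \dots + P^A_t(q) \, .
\]
When $A = \ZZ_{>0}$, the cases $t=0$ and $t=1$ involve the divisor function $d(n)$, but Andrews, Beck, and Robbins \cite[Theorem 1]{abr} discovered that $P^A_t(q)$ is a rational function for every $t>1$.
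Some other sets behave in the same way. For odd parts,
\begin{equation}\label{eq:odd}
  P^A_4(q) = \frac{q^6}{(1-q)(1-q^3)(1-q^4)} \, .
\end{equation}
For parts not divisible by $3$, on the other hand,
\begin{equation}\label{eq:three}
  P^A_3(q) = \frac{q^2-q^3+q^4}{(1-q)(1-q^2)(1-q^3)} - \frac{q}{1-q^2} \sum_{m \ge 1} \left( \frac m3 \right) \frac{q^m}{1-q^m} \, ,
\end{equation}
where the sum, which involves the Legendre symbol, is essentially the theta function of the hexagonal lattice.
(Both formulas are derived below.)

The theorem of \cite{abr} has been extended several times.
Breuer and Kronholm \cite{bk} evaluated $B^A_t(q)$ for $A=\ZZ_{>0}$ by tiling a cone, and Chapman \cite{chapman} gave a short proof.
Chern \cite{cherncurious} found a summation formula that covers odd parts, and Lin and Zheng \cite{linzheng} treated parts not divisible by $k$ when $k$ divides $t$.
(There are also versions for overpartitions \cite{chernover,chernyee} and for pattern avoidance \cite{bloommcnew}.)
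In these papers the allowed parts form particular periodic sets.
Our main result decides the question for every set and every difference.

\begin{theorem}\label{thm:main}
Let $A$ be any set of positive integers and $t \ge 1$. Then $P^A_t(q)$ is rational if and only if
\begin{enumerate}
\item[(i)] only finitely many $m \in A$ satisfy $m+t \in A$, or
\item[(ii)] $A$ differs in finitely many elements from a progression $\{a, a+b, a+2b, \dots\}$ of positive integers, where $t = rb$ for an integer $r>1$.
\end{enumerate}
In all other cases the unit circle is a natural boundary of $P^A_t(q)$.
If $A$ equals the progression in {\rm (ii)}, then
\[
  P^A_t(q) = \frac{1}{1-q^t} \left( \frac{1}{(q^a;q^b)_r} - 1 \right) - \frac{1}{1-q^{t-b}} \left( \frac{1}{(q^a;q^b)_{r-1}} - 1 \right) .
\]
\end{theorem}

Here $(x;q)_r := (1-x)(1-xq) \cdots (1-xq^{r-1})$.
The case $a=b=1$ is the theorem of Andrews, Beck, and Robbins, in the form given in \cite{bk}, and $a=1$, $b=r=2$ gives \eqref{eq:odd}.
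The formula is a telescoping identity of a known kind (compare \cite{cherncurious}); the substance of Theorem \ref{thm:main} is that no other set, however irregular, gives a rational function.
In particular, $p^A(n,t)$ agrees with a quasipolynomial for large $n$ only in cases (i) and (ii).

For example, if $A$ has density greater than $\frac12$ and omits infinitely many positive integers, then no $P^A_t(q)$ with $t \ge 1$ is rational, or even algebraic.
This applies to the squarefree numbers, to the integers not divisible by a given $k \ge 3$, and to the complement of any infinite set of density zero.
If $A$ is the set of primes, then $P^A_2(q)$ has a natural boundary if and only if there are infinitely many twin primes.

We deduce Theorem \ref{thm:main} from a general criterion.
Let $w$ be a real function on the finite nonempty sets $S$ of positive integers that takes finitely many values and vanishes when $\max S - \min S > t$.
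Give each partition the weight $w(S)$, where $S$ is the set of its parts.
With $y_j := q^j/(1-q^j)$ for $j \in \ZZ \setminus \{0\}$, the resulting generating function is
\[
  F_w(q) := \sum_S w(S) \prod_{j \in S} y_j \, .
\]
We have the partial-fraction expansion
\begin{equation}\label{eq:pf}
  \prod_{j \in S} \frac{zq^j}{1-zq^j} = \sum_{m \in S} \frac{zq^m}{1-zq^m} \prod_{j \in S \setminus \{m\}} y_{j-m} \, ,
\end{equation}
because both sides vanish at $z=0$, are bounded as $z \to \infty$, and have the same simple poles and residues.
Setting $z=1$ gives
\begin{equation}\label{eq:lambert}
  F_w(q) = \sum_{m \ge 1} \rho_m(q) \, \frac{q^m}{1-q^m} \, ,
  \qquad
  \rho_m(q) := \sum_{S \ni m} w(S) \prod_{j \in S \setminus \{m\}} y_{j-m} \, .
\end{equation}
The rational function $\rho_m$ depends only on the weights of subsets of $[m-t,m+t]$, and only finitely many distinct $\rho_m$ occur.
Letting $z \to \infty$ in \eqref{eq:pf} gives $\sum_{m \in S} \prod_{j \in S \setminus \{m\}} y_{j-m} = (-1)^{|S|-1}$, and so
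\begin{equation}\label{eq:euler}
  \sum_{m \le x} \rho_m(q) = \chi(x) + \eta_x(q) \, ,
  \qquad
  \chi(x) := \sum_{\min S \le x} (-1)^{|S|-1} w(S) \, .
\end{equation}
Here $\eta_x$ comes from the sets with $\min S \le x < \max S$ and ranges over a finite set of rational functions.
We call $\chi$ the \Def{Euler characteristic} of $w$.

\begin{theorem}\label{thm:criterion}
Suppose that $\chi$ is bounded above or bounded below.
Then $F_w(q)$ is rational if and only if $\rho_m = 0$ for all large $m$.
\end{theorem}

If $w$ is periodic under translation, then $\chi$ is a linear function plus a bounded one, so the hypothesis holds and the criterion is a finite test.
(It is then akin to the test for summability by discrete residues; see \cite{chensinger}.)
For all partitions with difference $t$, the constant value of $\rho_m$ for $m>t$ is $1$ if $t=0$, $-1$ if $t=1$, and $0$ if $t>1$, which accounts for the two exceptions in \cite{abr}.

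The hypothesis on $\chi$ cannot be omitted: if $w$ is supported on singletons and $w(\{m\})$ is the M\"obius function $\mu(m)$, then $\rho_m = \mu(m)$ and yet $F_w(q) = q$.
We do not know whether it can be omitted when $w$ takes only the values $0$ and $1$.
It holds automatically in all our applications.

The following lemma is the core of the proof.

\begin{lemma}\label{lem:lambert}
Let $f_1, f_2, \dots$ belong to a finite set of real polynomials, and suppose that the sums $\sum_{m \le x} f_m(1)$ are bounded above or bounded below.
If $\sum_{m \ge 1} f_m(q) \, y_m$ is rational, then $f_m(1) = 0$ for all large $m$.
\end{lemma}

\begin{proof}
We write $s = \sigma + iv$ and use three classical facts.
\begin{enumerate}
\item[(a)] \emph{Landau's theorem} \cite[Lemma 15.1]{mvbook}: if $\phi \ge 0$ is a step function and $\int_1^\infty \phi(x) \, x^{-s-1} \, dx$ has finite abscissa of convergence $\sigma_0$, then the integral has a singularity at $s=\sigma_0$.
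\item[(b)] There is a constant $\kappa>0$ such that $|\zeta(\sigma+iv)| \gg \sqrt Y / \log Y$ for large $Y$, $\sigma = \kappa/\log Y$, and $Y \le v \le 4Y$.
This combines the bound $1/\zeta(1-s) \ll \log Y$ in the classical zero-free region with $|\zeta(s)| \asymp v^{1/2-\sigma} |\zeta(1-s)|$; see \cite[Theorem 6.7 and Corollary 10.5]{mvbook}.
\item[(c)] The \emph{mean value theorem} \cite[Corollary 3]{mvhilbert}: if $\sum m |\beta_m|^2 < \infty$, then the integral of $|\sum_m \beta_m m^{-iv}|^2$ over an interval of length $Y$ is $\sum_m |\beta_m|^2 (Y + O(m))$.
\end{enumerate}
Implied constants may depend on the sequence $(f_m)$. For a suitable $J \ge 1$, write
\[
  f_m(q) = c(m) + (1-q) \sum_{j=0}^{J-1} c_j(m) \, q^j .
\]
Changing signs if necessary, we may assume that $M(x) := \sum_{m \le x} c(m) \ge -K$ for a constant $K \ge 0$. Put
\[
  g(n) := \sum_{m \mid n} c(m) \, , \qquad
  g_j(n) := \sum_{m \mid n} c_j(m) \, , \qquad
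  h(n) := \sum_{j=0}^{J-1} g_j(n-j) \, ,
\]
with $g_j(n) = 0$ for $n \le 0$. Then $g(n), g_j(n) \ll d(n)$, and the coefficient of $q^n$ in our rational function is
\begin{equation}\label{eq:coeff}
  R(n) = g(n) + h(n) - h(n-1) \, .
\end{equation}
Since $R(n) \ll \sqrt n$, this function has no poles inside the unit circle and only simple poles on it.
Hence $\sum_{n \le x} R(n) = \alpha x + O(1)$ for some $\alpha$, and the partial sums of $R(n) \, \omega^n$ are bounded for all but finitely many $\omega$ with $|\omega|=1$.

\smallskip
\emph{Step 1: The series $C(s) := \sum_m c(m) \, m^{-s}$ continues analytically to $\sigma>0$.}
By \eqref{eq:coeff},
\[
  E(x) := \sum_{n \le x} g(n) - \alpha x = - h(\lfloor x \rfloor) + O(1) \, .
\]
The Dirichlet series of $d(n)$ and $d(n)^2$ are $\zeta(s)^2$ and $\zeta(s)^4/\zeta(2s)$, so for $0 < \sigma \le 2$,
\begin{equation}\label{eq:Ebounds}
  \int_1^\infty \frac{|E(x)|}{x^{1+\sigma}} \, dx \ll \sigma^{-2}
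  \qquad \text{and} \qquad
  \int_1^\infty \frac{|E(x)|^2}{x^{1+2\sigma}} \, dx \ll \sigma^{-4} .
\end{equation}
Thus $\widetilde E(s) := \int_1^\infty E(x) \, x^{-s-1} \, dx$ is analytic for $\sigma>0$. Partial summation gives
\begin{equation}\label{eq:mellin}
  \zeta(s) \, C(s) = \frac{\alpha s}{s-1} + s \, \widetilde E(s)
\end{equation}
for $\sigma>1$, and this continues $C$ meromorphically to $\sigma>0$.
As $\zeta$ has a pole at $1$ and no zeros on $[0,\infty)$, the function $C$ is regular on $(0,\infty)$, and $C(\sigma) \ll 1/\sigma$ for $0<\sigma \le 2$.
By (a), the integral in
\[
  \frac{C(s)+K}{s} = \int_1^\infty \frac{M(x)+K}{x^{s+1}} \, dx
\]
therefore converges for all $\sigma>0$. So $C$ is analytic there, and since $M(x)+K \ge 0$,
\begin{equation}\label{eq:Cbound}
  |C(s)| \le K + \frac{|s|}{\sigma} \, (C(\sigma)+K) \ll \frac{|s|}{\sigma^2} \qquad (0 < \sigma \le 2) \, .
\end{equation}

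\smallskip
\emph{Step 2: The sequence $c$ is sparse.}
Let $x$ be large, $Y = x^2$, and $\sigma = \kappa/\log Y$.
By \eqref{eq:mellin}, (b), Plancherel's theorem, and \eqref{eq:Ebounds},
\begin{equation}\label{eq:meansquare}
  \int_Y^{4Y} |C(\sigma+iv)|^2 \, dv
  \ll \frac{\log^2 Y}{Y} \left( Y + Y^2 \int_{-\infty}^\infty |\widetilde E(\sigma+iv)|^2 \, dv \right)
  \ll Y \log^6 Y .
\end{equation}
Mellin inversion for the exponential function, with the line of integration moved from real part $2$ to real part $\sigma$ by Step 1, gives
\[
  \Phi(v) := \sum_{m \ge 1} c(m) \, e^{-m/x} \, m^{-iv}
  = \frac{1}{2\pi} \int_{-\infty}^\infty C(\sigma + iv + iu) \, \Gamma(\sigma+iu) \, x^{\sigma+iu} \, du \, .
\]
Here $x^\sigma \ll 1$ and $\Gamma(\sigma+iu) \ll e^{-|u|} \log Y$.
For $2Y \le v \le 3Y$, the range $|u|>Y$ contributes $O(1)$ by \eqref{eq:Cbound}.
Applying Minkowski's inequality and \eqref{eq:meansquare} to the rest, we obtain $\int_{2Y}^{3Y} |\Phi(v)|^2 \, dv \ll Y \log^8 Y$.
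By (c), this integral equals $Y \sum_m c(m)^2 e^{-2m/x} + O(x^2)$.
Since $c$ takes finitely many values, it follows that
\begin{equation}\label{eq:sparse}
  \# \{ m \le x : c(m) \ne 0 \} \ll \log^8 x \, ,
  \qquad \text{and so} \qquad
  \sum_{m \ge 1} \frac{|c(m)| \, d(m)}{m} < \infty \, .
\end{equation}

\smallskip
\emph{Step 3: A bound for $\gamma(N) := \sum_{N \mid m} c(m)/m$.}
From now on $s$ is real with $1<s\le 2$, and $e(\theta) := e^{2\pi i \theta}$. The numbers
\[
  u_j(\theta,s) := (s-1) \sum_{m \ge 1} c_j(m) \, e(m\theta) \, m^{-s}
\]
are bounded. By a diagonal argument there is a sequence $s \to 1$ along which they converge for all $j$ and all $\theta \in \QQ/\ZZ$. All limits in $s$ are taken along this sequence.
Put $U(\theta) := \sum_j |\lim u_j(\theta,s)|$. For every $N$, Parseval's identity modulo $N$ gives
\[
  \lim \sum_{k=1}^N \left| u_j \left( \tfrac kN, s \right) \right|^2
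  = \lim N \sum_{n=1}^N \Bigl| (s-1) \sum_{m \equiv n \bmod N} \frac{c_j(m)}{m^s} \Bigr|^2
  \le \max_m |c_j(m)|^2 ,
\]
and therefore
\begin{equation}\label{eq:bessel}
  \sum_{\theta \in \QQ/\ZZ} U(\theta)^2 < \infty \, .
\end{equation}

Fix a large $N$, let $\theta$ be a reduced fraction with denominator $N$, and let $\omega = e(\theta)$.
For a sequence $\phi$ write $\langle \phi \rangle := (s-1) \sum_{n \ge 1} \phi(n) \, \omega^n n^{-s}$.
Then $\langle R \rangle \to 0$, because the partial sums of $R(n) \, \omega^n$ are bounded. By \eqref{eq:sparse} and dominated convergence,
\[
  \langle g \rangle = \sum_{m \ge 1} \frac{c(m)}{m^s} \, (s-1) \sum_{k \ge 1} \frac{\omega^{km}}{k^s} \longrightarrow \gamma(N) \, .
\]
Since $\sum_n d(n) \, |n^{-s} - (n+j)^{-s}|$ is bounded for each fixed $j$, equation \eqref{eq:coeff} now yields
\begin{equation}\label{eq:limit}
  \frac{\gamma(N)}{1-\omega} + \sum_{j=0}^{J-1} \omega^j \langle g_j \rangle \longrightarrow 0 \, .
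\end{equation}
We sort the terms of $\langle g_j \rangle = \sum_{k \ge 1} k^{-s} u_j(k\theta,s)$ by $k$ modulo $N$:
\[
  \langle g_j \rangle
  = \frac{\zeta(s)}{N^s} \sum_{k=1}^N u_j(k\theta,s)
  + \sum_{k=1}^N u_j(k\theta,s) \sum_{n \ge 0} \left( \frac{1}{(k+nN)^s} - \frac{1}{(N+nN)^s} \right) .
\]
The first term is the same for all reduced fractions $\theta$ with denominator $N$.
The inner sum in the second term is alternating with nonincreasing terms, so it lies in $[0,1/k]$.
Thus \eqref{eq:limit} provides polynomials $\Pi_s$ of degree less than $J$, independent of $\theta$, such that
\begin{equation}\label{eq:approx}
  \limsup \left| \frac{\gamma(N)}{1-\omega} + \Pi_s(\omega) \right| \le V(\theta) := \sum_{k=1}^N \frac{U(k\theta)}{k} \, .
\end{equation}

We eliminate $\Pi_s$ by using $J+1$ values of $\theta$. By \eqref{eq:bessel} and the Cauchy--Schwarz inequality,
\[
  \sum_{n=1}^N V \left( \tfrac nN \right) \ll \sum_{k=1}^N \frac{\sqrt{N \gcd(k,N)}}{k} \ll \sqrt N \, d(N) \log N \ll N^{0.6} .
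\]
The interval $I_l := [\frac{2l}{2J+2}, \frac{2l+1}{2J+2}]$ contains $\frac{\varphi(N)}{2J+2} + O(d(N)) \ge N^{0.9}$ reduced fractions with denominator $N$.
For $1 \le l \le J$ we can thus choose one of them, $\theta_l$, with $V(\theta_l) \ll N^{-0.3}$. We also put $\theta_0 := 1/N \in I_0$.
The distances between the points $\omega_l := e(\theta_l)$ are bounded below independently of $N$.
The divided difference
\[
  \sum_{l=0}^J \frac{\phi(\omega_l)}{\prod_{l' \ne l} (\omega_l - \omega_{l'})}
\]
vanishes for $\phi = \Pi_s$. For $\phi(\omega) = 1/(1-\omega)$ it equals $\prod_l (1-\omega_l)^{-1}$, whose absolute value is at least $N/(2^{J+1}\pi)$.
So \eqref{eq:approx} gives, for all large $N$,
\begin{equation}\label{eq:gamma}
  N \, |\gamma(N)| \ll N^{-0.3} + \sum_{k=1}^N \frac{U(k/N)}{k} \, .
\end{equation}

\smallskip
\emph{Step 4: Inversion.}
M\"obius inversion over multiples, which is justified by \eqref{eq:sparse}, gives $c(m) = m \sum_{n \ge 1} \mu(n) \, \gamma(nm)$. By \eqref{eq:gamma}, for large $m$,
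\[
  |c(m)| \ll m^{-0.3} + \sum_{n \ge 1} \sum_{k \le nm} \frac{1}{kn} \, U \Bigl( \frac{k}{nm} \Bigr)
  \le m^{-0.3} + \zeta(2) \sum_{\substack{\gcd(k,n)=1 \\ k \le nm}} \frac{1}{kn} \, U \Bigl( \frac{k}{nm} \Bigr) .
\]
In the last sum the arguments of $U$ are distinct modulo $1$.
By \eqref{eq:bessel} and the Cauchy--Schwarz inequality, the terms with $\max(k,n) > L$ contribute $O(L^{-1/2})$, uniformly in $m$.
Each of the finitely many other terms tends to $0$ as $m \to \infty$, again by \eqref{eq:bessel}.
Hence $c(m) \to 0$. As $c$ takes finitely many values, $f_m(1) = c(m) = 0$ for all large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The condition is sufficient by \eqref{eq:lambert}.
Suppose that $F_w(q)$ is rational but $\rho_m \ne 0$ for infinitely many $m$.
Choose $m_0$ so that each $\rho_m$ with $m \ge m_0$ occurs infinitely often, and let $\nu \in \ZZ$ be the least order at $q=1$ of these functions.
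The functions $(1-q)^{-\nu} \rho_m(q)$ with $m \ge m_0$ have a real common denominator $\delta(q)$ with $\delta(1)=1$.
Put $f_m(q) := \delta(q) (1-q)^{-\nu} \rho_m(q)$ for $m \ge m_0$, and $f_m := 0$ otherwise.
By \eqref{eq:lambert}, $\sum_m f_m \, y_m$ is rational.

For $m \ge m_0$, the number $f_m(1)$ is the coefficient of $(1-q)^\nu$ in the Laurent expansion of $\rho_m$, so it is nonzero infinitely often.
Extracting this coefficient in \eqref{eq:euler} shows that $\sum_{m \le x} f_m(1)$ is $O(1)$ if $\nu \ne 0$, and $\chi(x) + O(1)$ if $\nu = 0$.
In either case we contradict Lemma~\ref{lem:lambert}.
\end{proof}

To pass from the vanishing of $\rho_m$ to the structure of an infinite set $A$, define
\[
  \Delta^r_{i,j} := \prod_{\substack{i \le h \le i+r \\ h \ne j}} \frac{1}{a_h - a_j} \quad \text{if } i \le j \le i+r \, ,
  \qquad \Delta^r_{i,j} := 0 \quad \text{otherwise.}
\]
The next lemma is a form of the classical fact that the B-splines of Curry and Schoenberg \cite{curryschoenberg} can be combined to a constant in only one way, up to scaling.

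\begin{lemma}\label{lem:spline}
Let $r \ge 0$, and let $(e_i)$ be a bounded real sequence with $\sum_i e_i \, \Delta^r_{i,j} = 0$ for all large $j$.
Then there is a constant $\beta$ such that $e_i = \beta \, (a_{i+r} - a_i)$ for all large $i$.
\end{lemma}

\begin{proof}
For $r=0$ the hypothesis says that $e_j=0$ for large $j$.
For $r \ge 1$ we have $\Delta^{r-1}_{i,j} = (a_{i+r} - a_j) \Delta^r_{i,j}$ and $\Delta^{r-1}_{i+1,j} = (a_i - a_j) \Delta^r_{i,j}$.
So the bounded sequence $u_i := e_i/(a_{i+r}-a_i)$ satisfies, for large $j$,
\[
  0 = \sum_i u_i \left( \Delta^{r-1}_{i,j} - \Delta^{r-1}_{i+1,j} \right) = \sum_i (u_i - u_{i-1}) \, \Delta^{r-1}_{i,j} \, .
\]
By induction, $u_i - u_{i-1} = \beta' (a_{i+r-1} - a_i)$ for large $i$.
The right side either vanishes identically or has constant sign and is bounded away from $0$.
The latter is impossible for a bounded sequence, so $u_i$ is eventually constant.
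\end{proof}

Now let $D \subseteq \{0, 1, \dots, t\}$ with $0 \in D$, and call $m$ \Def{admissible} if $m + D \subseteq A$.
Let $w_D(S) = 1$ if
\[
  m + D \subseteq S \subseteq A \cap [m, m+t] \, , \qquad \text{where } m = \min S \, ,
\]
and $w_D(S) = 0$ otherwise.
Then $F_{w_D}$ equals $B^A_t$ for $D = \{0\}$, and $P^A_t$ for $D = \{0,t\}$.

\begin{lemma}\label{lem:windows}
Suppose that there are infinitely many admissible integers and that $F_{w_D}(q)$ is rational.
Then $\rho_m = 0$ for all large $m$.
Moreover, there are integers $r \ge |D|$ and $\ell$ such that, for all large $i$, the element $a_i$ is admissible and
\begin{equation}\label{eq:window}
  a_{i+r} = a_i + \ell \le a_i + t < a_{i+r+1} \, .
\end{equation}
\end{lemma}

\begin{proof}
The sets with minimum $m$ contribute $(-1)^{|D|-1}$ to the Euler characteristic if $A \cap [m,m+t] = m+D$, and $0$ otherwise.
So $\chi$ is monotone, and Theorem \ref{thm:criterion} gives $\rho_m = 0$ for large $m$.
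By \eqref{eq:euler}, $\chi$ is then bounded.

Let $r$ be the largest integer such that $|A \cap [m,m+t]| = r+1$ for infinitely many admissible $m$.
Clearly $r \ge |D|-1$, and equality would make $\chi$ unbounded; thus $r \ge |D|$.Put $e_i := 1$ if $a_i$ is admissible and $a_{i+r} \le a_i + t < a_{i+r+1}$, and $e_i := 0$ otherwise.
If $w_D(S)=1$ and $\min S$ is large, then $|S| \le r+1$, with equality precisely for the sets $\{a_i, \dots, a_{i+r}\}$ with $e_i=1$.
Since $(1-q) \, y_h \to 1/h$ as $q \to 1$, we obtain for large $j$
\[
  0 = \lim_{q \to 1} (1-q)^r \rho_{a_j}(q) = \sum_i e_i \, \Delta^r_{i,j} \, .
\]
By Lemma \ref{lem:spline}, $e_i = \beta \, (a_{i+r}-a_i)$ for large $i$.
As $e_i = 1$ infinitely often, $\beta \ne 0$.
Hence $e_i=1$ and $a_{i+r} - a_i = 1/\beta$ for all large $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The partitions with bounded difference and a given smallest part contribute a rational function.
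Hence (i) implies rationality, and rationality is unaffected by changing finitely many elements of $A$.

Suppose that \eqref{eq:window} holds, with some $r \ge 1$, for all $i \ge i_0$.
With $x_i := z q^{a_i}$ and $W_i := \prod_{h=i}^{i+r-1} (1-x_h)^{-1}$ we have
\begin{equation}\label{eq:telescope}
  \frac{x_i}{(1-x_i) \cdots (1-x_{i+r})} = \frac{W_i - W_{i+1}}{1-q^\ell} \, .
\end{equation}
At $z=1$ the left side is the contribution to $B^A_t(q)$ of the partitions with smallest part $a_i$.
Those with smallest part at least $a_{i_0}$ therefore contribute
\begin{equation}\label{eq:tail}
  \frac{1}{1-q^\ell} \left( \prod_{h=i_0}^{i_0+r-1} \frac{1}{1-q^{a_h}} - 1 \right) ,
\end{equation}
and $B^A_t(q)$ is rational.
For the progression in (ii), condition \eqref{eq:window} holds for all $i$ with $\ell=t$. It also holds with $r-1$, $t-b$, $t-1$ in place of $r$, $\ell$, $t$.
Since $P^A_t = B^A_t - B^A_{t-1}$, this proves the formula and the sufficiency of (ii).

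Conversely, suppose that $P^A_t(q)$ is rational and (i) fails.
Lemma \ref{lem:windows} with $D = \{0,t\}$ gives \eqref{eq:window} with $r \ge 2$, and $\ell = t$ because $a_i + t \in A$.
So $B^A_t(q)$ is rational, and hence so is $B^A_{t-1}(q)$.
We apply Lemma \ref{lem:windows} again, with $D = \{0\}$ and $t-1$ in place of $t$.
For large $i$, the last element of $A \cap [a_i, a_i+t-1]$ is $a_{i+r-1}$, so the lemma says that $a_{i+r-1} - a_i$ is eventually a constant $\ell'$.
Thus $a_{i+r} - a_{i+r-1}$ is eventually equal to $b := t - \ell'$, and $t = rb$. This is (ii).

Finally, by the P\'olya--Carlson theorem \cite{carlson}, a power series with integer coefficients that converges for $|q|<1$ is rational or has the unit circle as a natural boundary.
\end{proof}

For bounded differences the list of sets is longer, and we have already done the work needed to find it.

\begin{corollary}\label{cor:bounded}
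Let $A$ be any set of positive integers and $t \ge 0$.
Then $B^A_t(q)$ is rational if and only if $A$ is finite or there is an $\ell$ with $1 \le \ell \le t$ such that
\[
  \max \left( A \cap [m,m+t] \right) = m + \ell \qquad \text{for all large } m \in A \, .
\]
Otherwise the unit circle is a natural boundary.
\end{corollary}

\begin{proof}
Necessity is Lemma \ref{lem:windows} with $D=\{0\}$.
If $A$ is infinite and the condition holds, then each residue class modulo $\ell$ is eventually contained in $A$ or disjoint from $A$.
So \eqref{eq:window} holds for large $i$, where $r$ is the number of classes of the first kind, and \eqref{eq:tail} applies.
The last assertion is again the P\'olya--Carlson theorem.
\end{proof}

For example, for parts not divisible by $k \ge 3$, the series $B^A_t(q)$ is rational only when $t$ is a positive multiple of $k$, which is the case treated in \cite{linzheng}.
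For $k=3$ and $t=2$ we find $\rho_1 = 1/(1-q)$ and $\rho_m = (\frac m3) (y_1 - y_2) = (\frac m3) \, q/(1-q^2)$ for $m>1$.
Subtracting the resulting expansion \eqref{eq:lambert} of $B^A_2(q)$ from the value \eqref{eq:tail} of $B^A_3(q)$ gives \eqref{eq:three}.

We finish with the \emph{partitions with specified distances} introduced in \cite{abr}.
Given positive integers $t_1, \dots, t_k$ with sum $t$, let
\[
  D := \{ 0, \ t_1, \ t_1+t_2, \ \dots, \ t_1 + \dots + t_k \} \, ,
\]
and let $T$ be the sum of the elements of $D$.
Then $P^A_{t_1,\dots,t_k}(q) := F_{w_D}(q)$ enumerates the partitions with parts in $A$ and difference $t$ in which, if $m$ is the smallest part, every element of $m+D$ occurs.

\begin{theorem}\label{thm:specdist}
Let $A$ be any set of positive integers and $k \ge 1$. Then $P^A_{t_1,\dots,t_k}(q)$ is rational if and only if
\begin{enumerate}
\item[(i)] only finitely many $m$ satisfy $m+D \subseteq A$, or
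\item[(ii)] $A$ differs in finitely many elements from a progression $\{a, a+b, a+2b, \dots\}$ of positive integers, where $b$ divides each of $t_1, \dots, t_k$ and $r := t/b > k$.
\end{enumerate}
In all other cases the unit circle is a natural boundary.
If $A$ equals the progression in {\rm (ii)}, then
\[
  P^A_{t_1,\dots,t_k}(q)
  = \frac{ (-1)^{k+1} \, q^T \, Q^{-\binom{k+1}{2}} }{ (1-Q^{k+1}) \qbinom{r}{k+1} (q^a;Q)_r }
    \sum_{j=k+1}^r \qbinom rj (-q^a)^j \, Q^{\binom j2} ,
\]
where $Q := q^b$ and $\qbinom rj := \frac{(Q;Q)_r}{(Q;Q)_j (Q;Q)_{r-j}}$.
\end{theorem}

For $A = \ZZ_{>0}$ this recovers \cite[Theorem 3]{abr} and shows that its hypothesis $t>k$ is necessary.
For odd parts it says, for instance, that $P^A_{2,2}(q)$ has a natural boundary, whereas
\[
  P^A_{2,4}(q) = \frac{q^{11}}{(1-q)(1-q^3)(1-q^5)(1-q^6)} \, .
\]

\begin{proof}[Proof of Theorem \ref{thm:specdist}]
As in the proof of Theorem \ref{thm:main}, it suffices to establish the formula and the necessity of (i) or (ii).

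By the $q$-binomial theorem \cite[Theorem 3.3]{andrews}, $(x;Q)_r = \sum_j n_j x^j$ with $n_j = (-1)^j Q^{\binom j2} \qbinom rj$.
Let $G(x) := \sum_{j>k} n_j x^j$.
Comparing coefficients in $(1-xQ^r)(x;Q)_r = (1-x)(xQ;Q)_r$ shows that all terms of degree greater than $k+1$ cancel in $(1-xQ^r) \, G(x) - (1-x) \, G(xQ)$. Therefore
\[
  \frac{G(x)}{(x;Q)_r} - \frac{G(xQ)}{(xQ;Q)_r} = n_{k+1} (1-Q^{k+1}) \, \frac{x^{k+1}}{(x;Q)_{r+1}} \, .
\]
Here $n_{k+1} \ne 0$ because $r>k$.
For the progression in (ii), the partitions with smallest part $m \in A$ have generating function $q^T x^{k+1}/(x;Q)_{r+1}$ with $x = q^m$.
Summing over $m$ gives the formula.

Now suppose that $P^A_{t_1,\dots,t_k}(q)$ is rational and (i) fails.
By Lemma \ref{lem:windows}, for large $i$ we have $a_i + D \subseteq A$, and \eqref{eq:window} holds with $r>k$ and, since $t \in D$, with $\ell = t$.
Let $j$ be large. By \eqref{eq:pf}, we obtain $\rho_{a_j}$ by multiplying
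\[
  \sum_{i=j-d_0}^{j} \frac{q^T x_i^{k+1}}{(1-x_i) \cdots (1-x_{i+r})}
  \stackrel{\eqref{eq:telescope}}{=} \frac{q^T}{1-q^t} \sum_{i=j-d_0}^{j} x_i^k \, (W_i - W_{i+1}) \, , \qquad d_0 := r \, ,
\]
by $1-x_j$ and setting $z = q^{-a_j}$.
Neither $W_{j-r}$ nor $W_{j+1}$ has a pole there, so summation by parts turns $\rho_{a_j} = 0$ into
\[
  \sum_{i=j-r+1}^{j} \left( q^{k(a_i-a_j)} - q^{k(a_{i-1}-a_j)} \right) \prod_{\substack{i \le h \le i+r-1 \\ h \ne j}} \frac{1}{1-q^{a_h-a_j}} = 0 \, .
\]
Multiplying by $(1-q)^{r-2}$ and letting $q \to 1$, we find
\[
  -k \sum_i (a_i - a_{i-1}) \, \Delta^{r-1}_{i,j} = 0 \, .
\]
The gaps $a_i - a_{i-1}$ are bounded, so Lemma \ref{lem:spline} gives a constant $\beta$, necessarily positive, with
\[
  a_i - a_{i-1} = \beta \, (a_{i+r-1} - a_i) = \beta \left( t - (a_i - a_{i-1}) \right)
\]
for large $i$.
Hence the gaps are eventually equal to a constant $b$, and $t = rb$.
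Since $a_i + D \subseteq A$ for large $i$, the number $b$ divides each of $t_1, \dots, t_k$. This is (ii).
\end{proof}

\end{document}
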